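\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{invariant}[thm]{Invariant}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\title{\bf Rankings and Linearly Many Distance Queries\\ Suffice for Every Metric Objective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $n$ agents in an unknown metric space ranks the others by distance, and an algorithm may query a few exact distances. Work on metric distortion has asked, one objective at a time, how many queries buy a constant-factor approximation. We show that linearly many queries buy the whole metric. A deterministic polynomial-time algorithm estimates all $\binom n2$ distances within a factor $1+\eps$ using $O(\frac n\eps\log\frac1\eps)$ queries, with no assumption on the dimension or aspect ratio. This is optimal in both $n$ and $\eps$, even for randomized algorithms. One set of queries therefore gives distortion $1+\eps$ for $k$-median, $k$-center and ordered clustering for all $k$, for facility location, and for cut, matching and network design problems. For fixed $\eps$, a randomized variant asks no agent more than $O(\log\log n)$ queries.

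When $n$ agents rank $m$ alternatives that report nothing, we obtain a factor $3+\eps$ with $O((n+m)\log^*m)$ queries for fixed $\eps$, whereas estimating the distances within a factor below $3$ takes $\Omega(n\log m)$ queries. Finally, we achieve distortion $2+\eps$ for $k$-center with $O(k\log\frac1\eps)$ queries, answering a question of Burkhardt et al., and show that distortion below $2$ takes $\Omega(n-k)$ queries.
\end{abstract}

\section{Introduction}

An agent who is asked to compare two possible representatives can usually do so. Asking her for a number that says how well either of them represents her is far more demanding. The metric distortion framework models this by placing the agents in a metric space and showing the algorithm only their rankings. The \emph{distortion} of the algorithm is the worst-case ratio between the cost of its solution and the optimal cost in the hidden metric.

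For choosing a single center, rankings are enough for distortion $3$~\cite{GHS20}. For choosing several, they guarantee nothing. Burkhardt et al.~\cite{BCF24} therefore studied clustering algorithms that may also \emph{query} exact distances. They obtained constant distortion with $O(k)$ queries for $k$-center, $\mathrm{poly}(k,\log n)$ queries for $k$-median, and $\Theta(n)$ queries for facility location. They closed by asking about ordered clustering, sparsest cut and max cut. Later papers treat top-$\ell$ clustering~\cite{PS25}, fair $k$-center~\cite{GGTT26} and spanning trees~\cite{GSS26}.

Each of these results has a query strategy tailored to its objective, and each loses at least a constant factor. The question behind all of them is how much cardinal information the rankings are missing.

\begin{question}\label{q:all}
How many queries are needed to achieve distortion $1+\eps$ for all objectives at once? Can a constant number per agent, on average, be enough?
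\end{question}

There are two reasons to expect a negative answer. Locating a single distance threshold in a single ranking takes $\log n$ queries. Moreover, one ranking can contain $n-1$ distances of completely different magnitudes.

For particular objectives, one can also ask where a sublinear budget stops being sufficient. For $k$-center, Burkhardt et al.\ obtain distortion $4$ with $2k$ queries and distortion $2$ with $\binom k2$ queries, and they leave the following open.

\begin{question}\label{q:center}
Does $k$-center admit distortion below $4$ with $o(k^2)$ queries?
\end{question}

\subsection{Our Results}

Our main result settles Question~\ref{q:all}. We give a deterministic algorithm that makes $O(\frac n\eps\log\frac1\eps)$ queries and returns a metric within a factor $1+\eps$ of the true one on \emph{every} pair (Theorem~\ref{thm:main}). The bound is tight for $n\ge\eps^{-2}$, even for randomized algorithms (Theorem~\ref{thm:lb}). For fixed $\eps$, randomization lets us limit the load of every individual agent to $O(\log\log n)$ queries (Theorem~\ref{thm:agent}).

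After these queries, any full-information algorithm can be run at the loss of a factor $1+\eps$. An exact algorithm gives distortion $1+\eps$, and a polynomial-time $\rho$-approximation gives distortion $(1+\eps)\rho$ in polynomial time. This covers every problem named above, and the objective, the value of $k$ and any capacity or quota constraints may be chosen after the queries are made. For facility location, where every constant distortion needs $\Omega(n)$ queries~\cite{BCF24}, the query complexity is thus $\Theta(n)$ for every fixed distortion greater than $1$.

We next consider the model that is customary in voting and one-sided matching, where $n$ agents rank $m$ separate alternatives. For fixed $\eps$, we estimate all agent--alternative distances within $3+\eps$ using $O((n+m)\log^*m)$ queries (Theorem~\ref{thm:one}). The constant $3$ is a threshold: any smaller factor requires $\Omega(n\log m)$ queries (Theorem~\ref{thm:lbone}), and $O((n+m)\log m)$ queries already give $1+\eps$. In particular, one-sided metric matching has distortion $3+\eps$ with $O(n\log^*n)$ queries.

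Finally, we answer Question~\ref{q:center} with a deterministic $(2+\eps)$-distortion algorithm that makes $O(k\log\frac1\eps)$ queries (Theorem~\ref{thm:center}). For $k\le n/2$, every fixed distortion strictly between $1$ and $2$ has query complexity $\Theta(n)$ (Theorems~\ref{thm:main} and~\ref{thm:lbcenter}).

\subsection{Related Work}

\paragraph{Distortion and Queries}
Distortion was introduced in~\cite{PR06}, its metric version in~\cite{ABE18}, and value queries in~\cite{ABFV21}. Without a metric, constant distortion for matching requires $\Theta(\log n)$ queries per agent~\cite{AFV26}. The work closest to ours, besides~\cite{BCF24}, is by Pulyassary and Swamy~\cite{PS25}. For the sum of the $\ell$ largest connection costs, they obtain constant distortion with $O(\log k\log n)$ queries per agent. Theorem~\ref{thm:agent} improves this to distortion $1+\eps$ with $O(\log\log n)$ queries per agent when the agents are the alternatives. Both papers also give constant-distortion algorithms that use fewer queries than our general ones when $k$ is small. Ghassemi, Seddighin and Seddighin~\cite{GSS26} obtain distortion $O(\log^*n)$ for minimum spanning trees from $O(n)$ comparisons of distances, a weaker kind of query. One-sided metric matching has distortion $\Omega(\log n)$ without queries~\cite{ACR23}, and distortion $3$ if all distances between alternatives are known~\cite{AZ21}. Without rankings, estimating even a graph metric within a constant factor takes $\Omega(n^2)$ queries~\cite{MZ13}.

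\paragraph{Searching Posets and Metric Hierarchies}
The pairs below a distance threshold are closed downwards in every ranking. In their work on stable matchings, Karlin, Oveis Gharan and Weber~\cite{KOW18} and Palmer and P\'alv\"olgyi~\cite{PP21} showed that closely related posets have only $2^{O(n)}$ downsets. By a theorem of Linial and Saks~\cite{LS85}, a downset can be identified with a number of queries logarithmic in the number of downsets. Our Lemma~\ref{lem:threshold} is a constructive version of this combination, and the idea of finding an element with many others on both sides is taken from these papers. Charging work at many scales to the nodes of a hierarchy is familiar from net-trees~\cite{HM06}, and letting each point represent only two nodes is familiar from spanners~\cite{ADM95}. Those constructions need low dimension to bound the number of nearby pairs. Here the rankings make the cost independent of that number. Our $k$-center algorithm implements the threshold method of Hochbaum and Shmoys~\cite{HS86}.

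\section{Preliminaries}

Let $(X,d)$ be a finite metric space, where distinct points may have distance $0$. We write $X=A\cup B$ for nonempty sets $A$ of \emph{agents} and $B$ of \emph{alternatives}. Every agent $a$ reports a ranking $\pi_a$ of $B$ by nondecreasing distance from $a$, with ties broken arbitrarily. A \emph{query} asks an agent $a$ for the value $d(a,b)$ of one alternative $b$. Queries may be adaptive.

In the \emph{peer model}, which is the model of~\cite{BCF24} and our default, $A=B=X$ and $|X|=n$. In the \emph{one-sided model}, $A$ and $B$ are disjoint, $|A|=n$ and $|B|=m\ge2$. Throughout, $\eps\in(0,\frac12]$ and $\log$ has base $2$. The number of times $\log$ must be applied to $m$ to reach a value at most $1$ is $\log^*m$.

\begin{defn}
An \emph{$\alpha$-estimate} is a function $\hat d$ with $d(a,b)\le\hat d(a,b)\le\alpha\,d(a,b)$ for all $(a,b)\in A\times B$.
\end{defn}

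Replacing $\hat d$ by the shortest-path metric that it induces on $X$ preserves both inequalities. So we may always assume that an estimate is a metric.

\begin{defn}
A \emph{metric objective} consists of a finite set of solutions that does not depend on $d$ and, for every solution $S$, a function $\phi_S:\mathbb R_{\ge0}^{A\times B}\to\mathbb R_{\ge0}$ that is nondecreasing in each coordinate and satisfies $\phi_S(\lambda d)\le\lambda\phi_S(d)$ for $\lambda\ge1$. The goal is to minimize or to maximize $\phi_S(d)$.
\end{defn}

An algorithm has \emph{distortion} $\alpha$ if the value of its solution is within a factor $\alpha$ of the optimum for every metric and all consistent rankings. Examples of metric objectives are $k$-clustering under any monotone norm of the connection costs, facility location, the weight of a matching, tree, tour or cut, and the weight of a cut divided by the product of the sizes of its sides.

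\begin{claim}\label{cl:transfer}
For every metric objective, a $\rho$-approximate solution with respect to an $\alpha$-estimate $\hat d$ is $\alpha\rho$-approximate with respect to $d$.
\end{claim}
\begin{proof}
Every solution $S$ satisfies $\phi_S(d)\le\phi_S(\hat d)\le\phi_S(\alpha d)\le\alpha\phi_S(d)$.
\end{proof}

Our estimates are assembled from the following objects.

\begin{defn}
Let $A'\subseteq A$, $B'\subseteq B$, $t\ge0$ and $\beta\ge1$. A \emph{$\beta$-threshold graph for $t$} on $A'\times B'$ is a subset of $A'\times B'$ that contains all pairs at distance at most $t$ and no pair at distance greater than $\beta t$. It is \emph{exact} if $\beta=1$.
\end{defn}

\section{Algorithms for All Metric Objectives}\label{sec:peer}

\begin{thm}\label{thm:main}
In the peer model, a deterministic polynomial-time algorithm computes a $(1+\eps)$-estimate with $O(\frac n\eps\log\frac1\eps)$ queries. These queries suffice for distortion $1+\eps$ for all metric objectives simultaneously.
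\end{thm}

We first learn a single threshold on $s$ points with $O(s)$ queries. We then arrange the thresholds at all scales so that the point sets involved have total size $O(\frac n\eps\log\frac1\eps)$.

\subsection{One Threshold with Linearly Many Queries}\label{sec:threshold}

\begin{lemma}\label{lem:threshold}
In the peer model, for any $t\ge0$ and any set $Y$ of $s$ points, the exact threshold graph for $t$ on $Y\times Y$ can be computed deterministically in polynomial time with at most $26s$ queries.
\end{lemma}

Call an unordered pair of distinct points of $Y$ \emph{short} if its distance is at most $t$, and \emph{long} otherwise. The ranking $\pi_x$ orders the pairs that contain $x$, and we refer to this as the order \emph{at $x$}. A pair that precedes a short pair at some point is short. A pair that follows a long pair at some point is long. After each query, we apply these two rules exhaustively. A pair is \emph{open} as long as its type has not been determined.

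The saving over binary search comes from the fact that every pair appears in two rankings. An answer first spreads along one ranking, and then along the rankings of all the points that it has reached.

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
Suppose that $u\ge5s$ pairs are open, and let $h=\lfloor u/(5s)\rfloor$. Every point colors its first $h$ and its last $h$ open pairs red. Afterwards, every point colors its first $h$ and its last $h$ non-red open pairs blue. A point with too few pairs colors all of them. At most $4hs<u$ pairs receive a color, so there is an uncolored open pair $\{x,y\}$. We query it.

Suppose it is short. Since it is uncolored, at least $h$ non-red open pairs $\{x,z\}$ precede it at $x$. Each of these is non-red, so it is preceded at $z$ by at least $h$ open pairs. All these pairs are now known to be short. The points $z$ are distinct and a pair has two endpoints, so at least $h^2/2$ open pairs are closed. If $\{x,y\}$ is long, the same argument applies with the orders reversed.

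While $5s2^j\le u<5s2^{j+1}$, each query therefore closes at least $4^j/2$ pairs. At most $10s2^{-j}+1$ queries are made in this range. Fewer than $s$ values of $j\ge0$ occur, which gives at most $21s$ queries in total. Once $u<5s$, we query all remaining open pairs.
\end{proof}

\subsection{$(1+\eps)$-Distortion Algorithm with $O(\frac n\eps\log\frac1\eps)$ Queries}\label{sec:scales}

The reduction in this subsection works in both models. It uses a subroutine for $\beta$-threshold graphs, where $\beta\le3$. We assume that $1/\eps$ is an integer and compute a $\beta(1+5\eps)$-estimate. Running the algorithm with $1/\lceil15/\eps\rceil$ in place of $\eps$ then yields a $(\beta+\eps)$-estimate.

The algorithm maintains a partition of $X$ into \emph{clusters}, which only ever merge. When a cluster $K$ is created, we fix a representative agent $a_K\in K$ if $K$ contains an agent, and a representative alternative $b_K\in K$ if $K$ contains an alternative. In the peer model we take $a_K=b_K$. We also learn
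\[
\nu_K=\min_{b\in B\setminus K}d(a_K,b).
\]
This takes one query, because the ranking of $a_K$ identifies a minimizer. We set $\nu_K=\infty$ if $K$ contains no agent or contains all alternatives.

To initialize, we compute a threshold graph for $t=0$ on $A\times B$, which is exact for any $\beta$. Its connected components are the initial clusters. We set $\hat d(a,b)=0$ for pairs inside a cluster and $\hat d(a,b)=\infty$ for all others.

Let $r_i=21^i$. For increasing $i\in\mathbb Z$, until one cluster remains, \emph{stage $i$} does the following.
\begin{enumerate}
\item Call a current cluster $K$ \emph{active} if $\nu_K\le22r_i$. Let $A_i$ be the set of representative agents of the active clusters, and let $B_i$ be the set of representative alternatives of all current clusters.
\item For each $t\in\{\eps r_i,2\eps r_i,\dots,22r_i\}$, compute a $\beta$-threshold graph $G_{i,t}$ for $t$ on $A_i\times B_i$. For every $(a_K,b_L)\in G_{i,t}$, every agent $a\in K$ and every alternative $b\in L$, set
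\[
\hat d(a,b)\gets\min\{\hat d(a,b),\ \beta t+2\eps r_i\}.
\]
\item Form an undirected graph on the clusters by joining $K\ne L$ whenever $(a_K,b_L)\in G_{i,3\eps r_i}$. Choose an inclusion-minimal set of edges that covers all non-isolated clusters. Such a set is a disjoint union of stars. Merge each star into one new cluster.
\end{enumerate}
A stage without active clusters changes nothing, and the algorithm skips such stages using the known values $\nu_K$. All these values are positive, so there is a first stage that is not skipped.

\begin{invariant}\label{inv:diam}
At the start of stage $i$, every cluster has diameter at most $\eps r_i$.
\end{invariant}
\begin{proof}
The initial clusters have diameter $0$. Two points of a cluster created in stage $i$ are connected through at most three old clusters and at most two star edges. A star edge corresponds to two representatives at distance at most $3\beta\eps r_i\le9\eps r_i$. The new diameter is thus at most $3\eps r_i+18\eps r_i=\eps r_{i+1}$.
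\end{proof}

The next lemma is the reason why the aspect ratio plays no role. For the analysis, let $\mu_K$ be the smallest distance between an agent and an alternative of which exactly one lies in $K$. This is finite for $K\neq X$. Call $K$ \emph{relevant} in stage $i$ if it is a current cluster and $\mu_K\le22r_i$. Let $s_i$ be the number of relevant clusters in stage $i$. Every active cluster is relevant, since $\mu_K\le\nu_K$.

\begin{lemma}\label{lem:life}
The algorithm terminates, and every cluster is relevant in $O(\log\frac1\eps)$ stages. Consequently, $\sum_is_i=O(|X|\log\frac1\eps)$.
\end{lemma}
\begin{proof}
Suppose that $K$ is a current cluster in stage $i$ and that $\mu_K\le\eps r_i$. Let the agent $a\in L$ and the alternative $b\in L'$ attain $\mu_K$. Here $L\ne L'$ are current clusters, and one of them is $K$. By Invariant~\ref{inv:diam}, $d(a_L,b_{L'})\le3\eps r_i$. Hence $L$ is active and $(a_L,b_{L'})\in G_{i,3\eps r_i}$, so $K$ is merged in this stage. In particular, every cluster other than $X$ is eventually merged.

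It follows that all but at most one of the stages in which $K$ is relevant satisfy $\mu_K/22\le r_i<\mu_K/\eps$. There are at most $1+\log_{21}(22/\eps)$ such stages. Finally, every merge combines at least two clusters, so fewer than $2|X|$ clusters are ever created.
\end{proof}

\begin{lemma}\label{lem:accuracy}
The final function $\hat d$ is a $\beta(1+5\eps)$-estimate.
\end{lemma}
\begin{proof}
By Invariant~\ref{inv:diam} and the triangle inequality, every value assigned to $\hat d(a,b)$ is at least $d(a,b)$. Pairs at distance $0$ are handled by the initialization.

For any other pair, choose $i$ with $r_i<d(a,b)\le21r_i$. By Invariant~\ref{inv:diam}, at the start of stage $i$ we have $a\in K$ and $b\in L$ for two different clusters, and
\[
d(a_K,b_L)\le d(a,b)+2\eps r_i\le22r_i.
\]
So $K$ is active. Let $t$ be the smallest threshold of stage $i$ that is at least $d(a_K,b_L)$. Then $(a_K,b_L)\in G_{i,t}$ and $t\le d(a,b)+3\eps r_i$. Therefore
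\[
\hat d(a,b)\le\beta\bigl(d(a,b)+3\eps r_i\bigr)+2\eps r_i\le\beta(1+5\eps)\,d(a,b).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the peer model, the representative of an inactive cluster is at distance greater than $22r_i$ from every other representative. So it suffices to compute $G_{i,t}$ on $A_i\times A_i$. Lemma~\ref{lem:threshold} does this with $\beta=1$ and at most $26s_i$ queries. Including the initialization and the values $\nu_K$, the number of queries is at most
\[
26n+2n+\frac{22}{\eps}\sum_i26s_i=O\Bigl(\frac n\eps\log\frac1\eps\Bigr)
\]
by Lemma~\ref{lem:life}. At most $\sum_is_i$ stages are executed, so the running time is polynomial in $1/\eps$ and the input size. Lemma~\ref{lem:accuracy} and Claim~\ref{cl:transfer} give the guarantees.
\end{proof}

\subsection{$(1+\eps)$-Distortion Algorithm with $O(\log\log n)$ Queries per Agent}

Theorem~\ref{thm:main} bounds the load of the average agent. We can also protect every individual agent.

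\begin{thm}\label{thm:agent}
In the peer model with $n\ge4$, a randomized polynomial-time algorithm always returns a $(1+\eps)$-estimate and, with probability at least $1-1/n$, asks each agent $O(\frac1\eps\log\frac1\eps\cdot\log\log n)$ queries.
\end{thm}

There are two changes. In the threshold subroutine, the open pairs are divided among their endpoints, and each agent is asked about a random pair from her share. One such round reduces the largest share roughly to its square root. In the hierarchy, we choose the representatives so that no point serves more than two clusters. The proof is in Appendix~\ref{app:agent}.

\section{Algorithms for One-Sided Rankings}\label{sec:one}

\begin{thm}\label{thm:one}
In the one-sided model, a deterministic polynomial-time algorithm computes a $(3+\eps)$-estimate with $O(\frac{n+m}{\eps}\log\frac1\eps\cdot\log^*m)$ queries. These queries suffice for distortion $3+\eps$ for all metric objectives simultaneously. With $\log m$ in place of $\log^*m$, the factor improves to $1+\eps$.
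\end{thm}

A pair now appears in only one ranking, so the argument of Lemma~\ref{lem:threshold} is not available. We use the triangle inequality instead. Two alternatives within distance $t$ of the same agent are within distance $2t$ of each other, and later agents can use this to skip parts of their rankings.

\begin{lemma}\label{lem:one}
Let $A'\subseteq A$, $B'\subseteq B$ and $t\ge0$. Let $m'$ be the number of alternatives in $B'$ within distance $t$ of some agent in $A'$. A $3$-threshold graph for $t$ on $A'\times B'$ can be computed deterministically in polynomial time with $O(|A'|+m'\log^*m)$ queries.
\end{lemma}

\paragraph{Algorithm.}
For each $y\in B'$ we keep a set $\Gamma(y)\subseteq B'$, initially $\{y\}$. The agents of $A'$ are processed one at a time. For the current agent $a$, positions refer to her ranking restricted to $B'$. Let $p_0=0$ and $p_1=1$, and do the following for $j=1,2,\dots$
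\begin{enumerate}
\item If $p_j>|B'|$, stop. Otherwise query the distance from $a$ to the alternative in position $p_j$, and stop if it exceeds $t$.
\item Take the union of the sets $\Gamma(y)$ over the first $p_j$ alternatives $y$. Let $p_{j+1}$ be one more than the largest position in this union. Note that $p_{j+1}>p_j$.
\end{enumerate}
Suppose that the loop stops at $j=q+1$. We join $a$ to her first $p_{q+1}-1$ alternatives in the output graph. Then, for each $y$ among her first $p_q$ alternatives, we add all of these $p_q$ alternatives to $\Gamma(y)$.

\begin{proof}[Proof of Lemma~\ref{lem:one}]
The first $p_q$ alternatives are within distance $t$ of $a$. Hence the updates preserve the property that $z\in\Gamma(y)$ implies both $y\in\Gamma(z)$ and $d(y,z)\le2t$. If $q\ge1$, the alternative in position $p_{q+1}-1$ is therefore within distance $3t$ of $a$, and so are all earlier ones. Every later alternative is at distance greater than $t$. This proves correctness.

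We count the queries with a potential. Let $g(x)=0$ for $x\le2^{10}$ and $g(x)=1+g(3\log^2x)$ otherwise. The function $g$ is nondecreasing. For large $x$, two applications of $x\mapsto3\log^2x$ give a value below $\log x$, so $g(m)=O(\log^*m)$. Define
\[
\psi(x)=g(x)-\frac1{\log(2x)},\qquad\Psi=\sum_{y\in B'}\psi(|\Gamma(y)|).
\]
Both terms of $\psi$ are nondecreasing for $x\ge1$, and at most $m'$ of the sets $\Gamma(y)$ ever change. So $\Psi$ grows by $O(m'\log^*m)$ in total. The current agent answers at most $q+1$ queries. It thus suffices to show that $q=O(1+\Delta)$, where $\Delta$ is the increase of $\Psi$ caused by her update.

Let $P=p_q$. Since $q\le P$, we may assume that $P>2^{10}$. For $1\le j\le q$, let \emph{block $j$} consist of the $e_j=p_j-p_{j-1}$ alternatives with positions in $(p_{j-1},p_j]$. Put $e_0=0$ and $\sigma_j=e_{j-1}+e_j+e_{j+1}$ for $1\le j<q$.

Consider an alternative $y$ in block $j<q$, before the update. All members of $\Gamma(y)$ have positions below $p_{j+1}$. Also, no $z\in\Gamma(y)$ lies in a block with index at most $j-2$, since $y\in\Gamma(z)$ would then force the position of $y$ below $p_{j-1}$. Hence $|\Gamma(y)|\le\sigma_j$ before the update, while $|\Gamma(y)|\ge P$ after it.

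Say that block $j$ \emph{pays} if its members contribute at least $\frac12$ to $\Delta$. A block $j<q$ pays in each of two cases.
\begin{itemize}
\item If $\sigma_j\le3\log^2P$, then $g(|\Gamma(y)|)$ rises by at least $1$ for each member $y$.
\item If $e_j\ge\log^2P$ and $\sigma_j\le P/2$, then the block contributes at least
\[
e_j\Bigl(\frac1{\log P}-\frac1{\log(2P)}\Bigr)=\frac{e_j}{\log P\cdot\log(2P)}\ge\frac12.
\]
\end{itemize}
Since $\sum_j\sigma_j\le3P$, at most five indices have $\sigma_j>P/2$. At least $q-18$ indices $j\in\{2,\dots,q-2\}$ are neither equal nor adjacent to one of them. For such a $j$, either the first case applies, or one of the blocks $j-1,j,j+1$ has size at least $\log^2P$ and falls under the second case. So at least $(q-18)/3$ blocks pay, and $q\le18+6\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We run the algorithm of Section~\ref{sec:scales} with Lemma~\ref{lem:one} as its subroutine. The initialization and the values $\nu_K$ cost $O(n+m\log^*m)$ queries. If $b_L$ is within distance $22r_i$ of some $a_K\in A_i$, then $L=K$ or $\mu_L\le22r_i$. In both cases $L$ is relevant. Each call in stage $i$ therefore costs $O(s_i\log^*m)$ queries. Lemmas~\ref{lem:life} and~\ref{lem:accuracy} and Claim~\ref{cl:transfer} give the result for $3+\eps$. For $1+\eps$, we instead compute exact threshold graphs by binary search in each ranking, which costs $O(s_i\log m)$ queries per call.
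\end{proof}

\section{An Algorithm for $k$-Center}

We return to the peer model. The $k$-center problem asks for a set $C$ of at most $k$ points that minimizes $\max_{x\in X}d(x,C)$, where $d(x,C)=\min_{c\in C}d(x,c)$. Let $\OPT$ be the optimal cost.

\begin{thm}\label{thm:center}
There is a deterministic polynomial-time algorithm for $k$-center with distortion $2+\eps$ that makes $O(k\log\frac1\eps)$ queries.
\end{thm}

Given $C$, the \emph{cell} of $c\in C$ consists of the points that rank $c$ first among $C$. The ranking of $c$ identifies a farthest point of its cell, so one query reveals the radius of the cell. A farthest-first traversal has to compare these radii again and again. Against a fixed threshold, a cell that has been found small never needs another look.

\begin{lemma}\label{lem:test}
For any $t\ge0$, at most $2k$ queries suffice to find a solution of cost at most $t$ or to certify that $t<2\,\OPT$.
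\end{lemma}
\begin{proof}
Start with one arbitrary center, which is \emph{unfinished}. While there is an unfinished center $c$, query the distance to the farthest point $z$ of its cell. If $d(c,z)\le t$, declare $c$ finished. Otherwise add $z$ as a new unfinished center, and stop if there are now $k+1$ centers.

Each query finishes a center or adds one, so there are at most $2k$ queries. Cells only shrink when centers are added. Hence the cost is at most $t$ once all centers are finished. Every added point has distance greater than $t$ from all earlier centers. If we reach $k+1$ centers, two of them lie in the same optimal cluster, and so $t<2\,\OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
By~\cite[Theorem~3.3]{BCF24}, a solution of cost $R\le4\,\OPT$ can be found deterministically in polynomial time with $2k$ queries. We learn $R$ with $k$ more queries and are done if $R=0$. Otherwise, let $t_j=(1+\eps/2)^jR/4$, and let $J=O(1/\eps)$ be the first index with $t_J\ge2R$.

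Lemma~\ref{lem:test} returns a solution for $t_J$, because $t_J\ge2\,\OPT$. If it returns a solution for $t_0\le\OPT$, we are done. Otherwise, bisection with $O(\log J)$ calls finds an index $j$ for which it returns a certificate at $t_j$ and a solution at $t_{j+1}$. This does not require the outcomes to be monotone in $j$. The solution costs at most $(1+\eps/2)t_j<(2+\eps)\OPT$.
\end{proof}

\section{Lower Bounds}

In each of the three lower bounds, we fix the rankings and draw a consistent metric at random. By averaging, it suffices to bound the success probability of a deterministic algorithm with the given query budget. We begin by showing that Theorem~\ref{thm:main} is optimal, including the factor $\log\frac1\eps$.

\begin{thm}\label{thm:lb}
Let $\eps\le\frac1{16}$ and $n\ge\eps^{-2}$. In the peer model, every algorithm that returns a $(1+\eps)$-estimate with probability at least $2/3$ needs $\Omega(\frac n\eps\log\frac1\eps)$ queries. Moreover, there is a single metric objective for which distortion $1+\eps$ with probability at least $2/3$ needs this many queries.
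\end{thm}
\begin{proof}
\textbf{The hard instance:}
Let $c=\lceil1/\eps\rceil$, $w_0=c+1$ and $w_{j+1}=\lfloor(1+\eps)w_j\rfloor+1$. Let $M$ be the first index with $w_M>1/(2\eps^2)$. Since $\eps w_j\ge1$, all $j<M$ satisfy
\begin{equation}\label{eq:w}
(1+\eps)w_j<w_{j+1}\le(1+2\eps)w_j\le w_j+c.
\end{equation}
Together with $w_0\le2/\eps$, this gives $M\ge\frac1{2\eps}\ln\frac1{4\eps}\ge\frac1{4\eps}\ln\frac1\eps$.

Let $X=\{0,\dots,n-1\}$ and write $\oplus$ for bitwise exclusive or. Point $x$ ranks the points $y$ by increasing $x\oplus y$, which produces no ties. For $x\ne y$, let $z(x,y)=c+(x\oplus y)\ge w_0$ and define the distance as follows.
\begin{itemize}
\item If $z(x,y)\ge w_M$, then $d(x,y)=z(x,y)$.
\item If $w_j<z(x,y)<w_{j+1}$ for some $j<M$, then $d(x,y)=w_{j+1}$.
\item If $z(x,y)=w_j$ for some $j<M$, the pair is \emph{free}. Its distance is either $w_j$ (\emph{low}) or $w_{j+1}$ (\emph{high}).
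\end{itemize}
Group the free pairs into couples, setting a leftover pair to low. In each couple, an independent fair coin decides which pair is high and which is low. Let $\mathcal D$ be the set of possible outcomes $d$.

\medskip\noindent\textbf{Analysis:}
For every outcome, a pair with a strictly larger value of $z$ has at least as large a distance. So the rankings are consistent with $d$. By~\eqref{eq:w}, we have $z\le d\le z+c$. For distinct $x,y,v$, it follows that
\[
d(x,y)\le2c+(x\oplus y)\le2c+(x\oplus v)+(v\oplus y)\le d(x,v)+d(v,y),
\]
so $d$ is a metric.

Let $N>n/2$ be the largest power of two that is at most $n$. For $j<M$ we have $1\le w_j-c\le n/2<N$. Hence the first $N$ points split into $N/2$ pairs with $x\oplus y=w_j-c$. There are thus at least $\lfloor nM/8\rfloor=\Omega(\frac n\eps\log\frac1\eps)$ coins. A query reveals at most one coin. An algorithm with fewer queries than coins therefore identifies $d$ with probability at most $1/2$. By the first inequality of~\eqref{eq:w}, a $(1+\eps)$-estimate identifies $d$.

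For the second statement, let the solutions be the metrics $d'\in\mathcal D$, with cost $\phi_{d'}(d)=\max_{x\ne y}d(x,y)/d'(x,y)$. This is a metric objective. The solution $d'=d$ costs $1$. For any other $d'$, some pair is high in $d$ and low in $d'$, so the cost exceeds $1+\eps$.
\end{proof}

Next, we show that the factor $3$ in Theorem~\ref{thm:one} cannot be improved without paying for a binary search in every ranking.

\begin{thm}\label{thm:lbone}
In the one-sided model, every algorithm that returns an $\alpha$-estimate for some $\alpha<3$ with probability at least $2/3$ needs at least $n\log m-1$ queries.
\end{thm}
\begin{proof}
\textbf{The hard instance:}
All agents have the same ranking. Each agent $a$ draws $p_a\in\{1,\dots,m\}$ uniformly and independently. She is at distance $1$ from her first $p_a$ alternatives and at distance $3$ from the others. Any two agents, and any two alternatives, are at distance $2$.

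\medskip\noindent\textbf{Analysis:}
Every triangle has a side of length $2$ and all its sides lie in $[1,3]$, so this is a metric. An $\alpha$-estimate determines all the values $p_a$. Each query has at most two possible answers, so $Q$ queries succeed with probability at most $2^Q/m^n$.
\end{proof}

Finally, the constant $2$ in Theorem~\ref{thm:center} is optimal, regardless of running time.

\begin{thm}\label{thm:lbcenter}
For $n\ge k+3$, every algorithm for $k$-center that has distortion less than $2$ with probability at least $2/3$ needs $\Omega(n-k)$ queries.
\end{thm}
\begin{proof}
\textbf{The hard instance:}
There are $k-1$ outliers, each at distance $2$ from all other points. The remaining points form $h=\lfloor(n-k+1)/2\rfloor$ groups of size two or three. Points in different groups are at distance $1$. Points in the same group are at distance $2$, except in one uniformly random \emph{special} group, where they are at distance $1$. A point in a group ranks itself first, then the other groups, then its own group, and then the outliers. Each outlier ranks itself first. All remaining ties are broken by a fixed order.

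\medskip\noindent\textbf{Analysis:}
All nonzero distances are $1$ or $2$, so this is a metric, and the rankings are consistent with it. A solution has cost $1$ if it consists of all outliers and one point of the special group. Every other solution has cost $2$. Consider the run of a deterministic algorithm with $Q$ queries in which every query inside a group returns $2$. The algorithm can succeed only if the special group is queried in this run or contains the single non-outlier center that this run returns. Hence $(Q+1)/h\ge2/3$.
\end{proof}

\section{Conclusion and Open Problems}

When agents rank each other, $\Theta(\frac1\eps\log\frac1\eps)$ queries per agent on average are necessary and sufficient to recover the metric within a factor $1+\eps$. For fixed $\eps$, a query strategy tailored to one objective can therefore only save more than a constant factor in the total if it goes below a linear number of queries.

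Three questions remain. We do not know whether the factor $\log\log n$ in Theorem~\ref{thm:agent} can be removed, so that every single agent answers a constant number of queries. We also do not know whether the factor $\log^*m$ in Theorem~\ref{thm:one} is needed. For $k$-center, it is open whether distortion exactly $2$ is possible with $o(k^2)$ queries for all $n$.

\begin{thebibliography}{99}\small

\bibitem{ABFV21} G.~Amanatidis, G.~Birmpas, A.~Filos-Ratsikas, and A.~A. Voudouris. Peeking behind the ordinal curtain: Improving distortion via cardinal queries. \emph{Artificial Intelligence}, 2021.

\bibitem{AFV26} G.~Amanatidis, A.~Filos-Ratsikas, and A.~A. Voudouris. Optimal query-distortion tradeoffs for matching and voting. arXiv:2612.16854.

\bibitem{ACR23} N.~Anari, M.~Charikar, and P.~Ramakrishnan. Distortion in metric matching with ordinal preferences. In \emph{EC}, 2023.

\bibitem{ABE18} E.~Anshelevich, O.~Bhardwaj, E.~Elkind, J.~Postl, and P.~Skowron. Approximating optimal social choice under metric preferences. \emph{Artificial Intelligence}, 2018.

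\bibitem{AZ21} E.~Anshelevich and W.~Zhu. Ordinal approximation for social choice, matching, and facility location problems given candidate positions. \emph{ACM Transactions on Economics and Computation}, 2021.

\bibitem{ADM95} S.~Arya, G.~Das, D.~M. Mount, J.~S. Salowe, and M.~Smid. Euclidean spanners: Short, thin, and lanky. In \emph{STOC}, 1995.

\bibitem{BCF24} J.~Burkhardt, I.~Caragiannis, K.~Fehrs, M.~Russo, C.~Schwiegelshohn, and S.~Shyam. Low-distortion clustering with ordinal and limited cardinal information. In \emph{AAAI}, 2024. arXiv:2402.04035.

\bibitem{GGTT26} A.~Gadekar, A.~Gionis, S.~Thejaswi, and S.~Tu. Fair committee selection under ordinal preferences and limited cardinal information. arXiv:2512.24934.

\bibitem{GSS26} K.~Ghassemi, M.~Seddighin, and S.~Seddighin. On the metric distortion of the minimum spanning tree problem. arXiv:2610.23032.

\bibitem{GHS20} V.~Gkatzelis, D.~Halpern, and N.~Shah. Resolving the optimal metric distortion conjecture. In \emph{FOCS}, 2020.

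\bibitem{HM06} S.~Har-Peled and M.~Mendel. Fast construction of nets in low-dimensional metrics and their applications. \emph{SIAM Journal on Computing}, 2006.

\bibitem{HS86} D.~S. Hochbaum and D.~B. Shmoys. A unified approach to approximation algorithms for bottleneck problems. \emph{Journal of the ACM}, 1986.

\bibitem{KOW18} A.~R. Karlin, S.~Oveis Gharan, and R.~Weber. A simply exponential upper bound on the maximum number of stable matchings. In \emph{STOC}, 2018.

\bibitem{LS85} N.~Linial and M.~Saks. Every poset has a central element. \emph{Journal of Combinatorial Theory, Series A}, 1985.

\bibitem{MZ13} C.~Mathieu and H.~Zhou. Graph reconstruction via distance oracles. In \emph{ICALP}, 2013. arXiv:1304.6588.

\bibitem{PP21} C.~Palmer and D.~P\'alv\"olgyi. At most $3.55^n$ stable matchings. In \emph{FOCS}, 2021. arXiv:2011.00915.

\bibitem{PR06} A.~D. Procaccia and J.~S. Rosenschein. The distortion of cardinal preferences in voting. In \emph{CIA}, 2006.

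\bibitem{PS25} H.~Pulyassary and C.~Swamy. Constant-factor distortion mechanisms for $k$-committee election. In \emph{AAAI}, 2025. arXiv:2501.19148.

\end{thebibliography}

\appendix

\section{Omitted Content from Section~\ref{sec:peer}}\label{app:agent}

\subsection{One Threshold with Few Queries per Agent}

\begin{lemma}\label{lem:random}
In the peer model with $n\ge4$, let $Y\subseteq X$, $t\ge0$ and $\delta\in(0,\frac12]$. A randomized polynomial-time algorithm always computes the exact threshold graph for $t$ on $Y\times Y$. It queries only agents in $Y$ and, with probability at least $1-\delta$, asks each of them $O(\log\log(n/\delta))$ queries.
\end{lemma}
\begin{proof}
We use the terminology and the two inference rules of Section~\ref{sec:threshold}. Let $D$ be the degeneracy of the graph of open pairs, that is, the largest minimum degree of any of its subgraphs. Repeatedly delete a point of minimum degree, and let it \emph{own} the open pairs that are deleted with it. Then every open pair is owned by one of its endpoints, and each point owns at most $D$ pairs.

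In one \emph{round}, we recompute the ownership and independently ask each owner about a uniformly random pair that she owns. Then we apply the inference rules. After $\lceil\log\log n\rceil$ rounds, we recompute the ownership once more, and each point classifies all the pairs it owns by binary search. The output is always correct.

Let $\gamma=\ln(n^3/\delta)\ge3$. We claim that a round starting with degeneracy $D\ge1$ ends with degeneracy at most $16\sqrt{\gamma D}$, except with probability at most $\delta/n$.

Condition on the state at the start of the round, and put $h=\lceil\sqrt{2\gamma D}\rceil\le2\sqrt{\gamma D}$. For the analysis, we color the open pairs according to their true types. Every point colors its last $h$ short open pairs and its first $h$ long open pairs red. Afterwards, every point colors its last $h$ short and its first $h$ long non-red open pairs blue.

Let $\{x,y\}$ be an uncolored short open pair. It is followed at $x$ by at least $h$ non-red short open pairs $\{x,z\}$. Each of these is followed at $z$ by at least $h$ short open pairs. This gives a set $W$ of at least $h^2/2$ open pairs such that a query to any of them closes $\{x,y\}$. If point $v$ owns $w_v$ pairs of $W$, the probability that $\{x,y\}$ stays open is at most
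\[
\prod_{v\in Y}\Bigl(1-\frac{w_v}{D}\Bigr)\le e^{-|W|/D}\le e^{-\gamma}.
\]
Uncolored long pairs are symmetric. So, except with probability at most $n^2e^{-\gamma}=\delta/n$, only colored pairs stay open. Each point colored at most $4h$ pairs, all of which contain it. Any $s$ points then span at most $4hs$ open pairs, and the degeneracy is at most $8h\le16\sqrt{\gamma D}$. This proves the claim.

With probability at least $1-\delta$, every round thus replaces $D/(256\gamma)$ by at most its square root. This ratio starts below $n$, so it is at most $2$ after the last round. The final binary search then takes $O(\log\gamma)$ queries per agent.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:agent}}

\begin{proof}
If $\eps<1/n$, we query all pairs. Otherwise we run the algorithm of Theorem~\ref{thm:main} with Lemma~\ref{lem:random} in place of Lemma~\ref{lem:threshold}.

To choose the representatives, every cluster keeps one of its points as a \emph{spare}. In an initial cluster, an arbitrary point is both the representative and the spare. A merge involves at least two clusters. The spare of one becomes the representative of the new cluster, and the spare of another becomes its spare. A point that is promoted in this way is never a spare again. Hence every point represents at most two clusters.

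By Lemma~\ref{lem:life}, each agent therefore takes part in $O(\frac1\eps\log\frac1\eps)$ threshold computations. She also answers at most two queries for the values $\nu_K$. The total number of threshold computations is $O(\frac n\eps\log\frac1\eps)=O(n^3)$. Choosing $\delta$ to be a sufficiently small multiple of $n^{-4}$ and taking a union bound completes the proof.
\end{proof}

\end{document}
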